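# A short proof that finite Cohen–Macaulay type implies smoothness of the noncommutative Proj

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jørgensen proved that if $A$ is a fully bounded noetherian AS Cohen–Macaulay algebra of dimension $d$ and of finite Cohen–Macaulay type, then every object of $\operatorname{qgr}A$ has injective dimension at most $d-1$. We give a short elementary proof. It rests on one observation: for large $n$, the $d$-th syzygy of a finitely generated module $M$ is a direct summand of the $d$-th syzygy of $M/M_{\ge n}$, for degree reasons. The proof does not need full boundedness and applies to all objects of $\operatorname{QGr}A$.

## 1. Introduction

### Conventions

Throughout, $k$ is a field and $A$ is a connected $\mathbb N$-graded left noetherian $k$-algebra. Modules are graded left modules and maps have degree zero. The groups $\operatorname{Hom}$ and $\operatorname{Ext}$ are taken in this category, $\operatorname{Gr}A$, and we put
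$$\underline{\operatorname{Ext}}^i(M,N)=\bigoplus_{\ell}\operatorname{Ext}^i(M,N(\ell)).$$

A module is *torsion* if each of its elements is killed by some $A_{\ge n}$. Let $\pi\colon\operatorname{Gr}A\to\operatorname{QGr}A$ be the exact quotient functor that kills the torsion modules. The finitely generated modules give the full subcategory $\operatorname{qgr}A$. As in [J2], injective dimension is measured in $\operatorname{QGr}A$.

The algebra $A$ is *AS Cohen–Macaulay of dimension $d$* if it is noetherian on both sides and has a balanced dualizing complex $\Sigma^dK$, where $K$ is a graded bimodule. A finitely generated module $X$ is then *maximal Cohen–Macaulay* (MCM) if
$$\operatorname{depth}X:=\inf\{i\mid\underline{\operatorname{Ext}}^i(k,X)\ne0\}$$
equals $d$. The algebra has *finite Cohen–Macaulay type* if it has only finitely many indecomposable MCM modules up to isomorphism and degree shift.

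**Theorem 1.** *Let $A$ be AS Cohen–Macaulay of dimension $d$ and of finite Cohen–Macaulay type. Then every object of $\operatorname{QGr}A$, and in particular every object of $\operatorname{qgr}A$, has injective dimension at most $d-1$.*

### Previous results

Auslander [A] proved that a complete commutative Cohen–Macaulay local ring of finite Cohen–Macaulay type is an isolated singularity. Huneke and Leuschke [HL] removed completeness.

Jørgensen [J2, Theorem 2.5] proved Theorem 1 for objects of $\operatorname{qgr}A$, assuming also that $A$ is fully bounded noetherian (FBN). His proof has three main parts.

1. The space $\underline{\operatorname{Ext}}^1(M,N)$ is finite dimensional for MCM modules $M$ and $N$ [J2, Lemma 2.3].
2. Over an FBN algebra, a non-torsion term in a minimal injective resolution is detected by a graded prime ideal [J2, Lemma 1.5].
3. These two facts settle the case of MCM modules, and an induction along a free resolution gives the general case [J2, Proposition 2.4].

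Ueyama [U] later proved that $\operatorname{qgr}A$ has finite global dimension without the FBN hypothesis. This is the most general earlier version that I know, so the removal of that hypothesis is not new here. As I recall it, his argument retains part 1 and changes the passage from there to smoothness. I have not been able to check this description against his text, so the detailed comparison below is with [J2].

### What is new

The contribution of this note is a proof that uses none of the three parts above. It needs no finiteness statement about Ext groups, no prime ideals, no Serre duality and no induction. The whole argument of Section 2 is shorter than the proof of part 1 alone.

The proof also isolates the only consequence of finite type that matters. Say that a module has *width at most $w$* if it is generated by homogeneous elements whose degrees lie in some interval $[a,a+w]$. For $d\ge1$, a *$d$-th syzygy* of $M$ is the image of $F_d\to F_{d-1}$ in a resolution $F$ of $M$ by finitely generated free modules. The resolution need not be minimal.

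**Theorem 2.** *Let $A$ be a connected graded left noetherian algebra, and let $d\ge1$ and $w\ge0$. Assume:*

> **(W)** *Every $d$-th syzygy of a finite dimensional module is a direct sum of modules of width at most $w$.*

*Then every object of $\operatorname{QGr}A$ has injective dimension at most $d-1$.*

Theorem 2 assumes no dualizing complex, no $\chi$ condition and no Cohen–Macaulay property. Theorem 1 follows from it because $d$-th syzygies are MCM, and finitely many modules have bounded width.

### Sources of ideas

Sorting indecomposable summands by their lowest degree is a device from the proof of [J2, Lemma 2.3]. There it is applied to the middle term of an extension. Here it is applied to a syzygy of $M/M_{\ge n}$, and this change is what makes the other steps unnecessary.

Smith and Van den Bergh [SV, §4] use syzygies of high truncations to prove smoothness for Gorenstein algebras whose stable MCM category is semisimple. For commutative local rings, it is known that syzygies of finite length modules suffice to detect an isolated singularity. See Dey, Kimura, Liu and Otake [DKLO, §3], who build on Dao and Takahashi [DT]. Those arguments use annihilators of Ext modules over the commutative ring.

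## 2. Proof of Theorem 2

**Lemma.** *Assume (W), and let $M$ be finitely generated. There is an integer $n$ such that the restriction map*
$$\operatorname{Ext}^d(M,N)\longrightarrow\operatorname{Ext}^d(M_{\ge n},N)$$
*is zero for every module $N$.*

*Proof.* Let $F$ be a resolution of $M$ by finitely generated free modules, and put $\Omega=\partial(F_d)$. Choose $g$ such that $\Omega$ is generated in degrees $\le g$, and put
$$n=g+w+1.$$

Resolve $M_{\ge n}$ by a complex $P$ of finitely generated free modules that vanish in degrees $<n$. Lift the inclusion $M_{\ge n}\subseteq M$ to a chain map $P\to F$, and let $G$ be its mapping cone, so that $G_i=F_i\oplus P_{i-1}$. Then $G$ is a free resolution of the finite dimensional module $M/M_{\ge n}$. The inclusion of complexes $F\subseteq G$ lifts the quotient map $M\to M/M_{\ge n}$, and each $F_i\subseteq G_i$ is an equality in degrees $<n$. So, with $\Omega'=\partial(G_d)$, we have
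$$\Omega\subseteq\Omega',\quad\text{with equality in degrees}<n.\tag{1}$$

By (W), $\Omega'$ is a direct sum of modules of width at most $w$. Let $U$ be the sum of those summands that are nonzero in some degree $\le g$, and let $V$ be the sum of the others.

* The module $U$ is generated in degrees $\le g+w<n$. So $U\subseteq\Omega$ by (1).
* The module $\Omega$ is generated in degrees $\le g$, where $V$ vanishes. So $\Omega\subseteq U$.

Hence $\Omega'=\Omega\oplus V$.

Any class in $\operatorname{Ext}^d(M,N)$ is represented by a map $\Omega\to N$. This map extends to $\Omega'$, so the class is the image of a class in $\operatorname{Ext}^d(M/M_{\ge n},N)$. It therefore restricts to zero on $M_{\ge n}$. ∎

We use one standard fact about $\operatorname{QGr}A$: the functor $\pi$ preserves injectives. Indeed, by [AZ, Proposition 7.1], every injective module is the direct sum of a torsion injective and a torsion-free injective, and $\pi$ sends the latter to an injective.

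*Proof of Theorem 2.* Every object of $\operatorname{QGr}A$ has the form $\pi N$. Let $E$ be a minimal injective resolution of $N$ in $\operatorname{Gr}A$, and let $Z=\ker(E^d\to E^{d+1})$. There is an exact sequence
$$0\to N\to E^0\to\cdots\to E^{d-1}\xrightarrow{\ \partial\ }Z\to0.$$
It suffices to show that $Z$ is torsion, since $\pi$ then turns this sequence into an injective resolution of $\pi N$ of length at most $d-1$.

Let $M\subseteq Z$ be a finitely generated submodule. The inclusion $M\to E^d$ is a cocycle in $\operatorname{Hom}(M,E)$, so it defines a class in $\operatorname{Ext}^d(M,N)$. By the Lemma, its restriction to some $M_{\ge n}$ is a coboundary. That is, there is a map $s\colon M_{\ge n}\to E^{d-1}$ with
$$\partial s(x)=x\quad\text{for all }x\in M_{\ge n}.$$
It follows that $\operatorname{im}s\cap\ker\partial=0$. But $\ker\partial$ is essential in $E^{d-1}$, because $E$ is minimal. So $s=0$, and hence $M_{\ge n}=0$. Thus every finitely generated submodule of $Z$ is torsion, and so is $Z$. ∎

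## 3. Proof of Theorem 1

It remains to check the familiar fact that nonzero summands of $d$-th syzygies are MCM. We derive it from three basic properties of an algebra with balanced dualizing complex $\Sigma^dK$. Let $X\neq0$ be finitely generated, and write $H^i_{\mathfrak m}(X)=\varinjlim_n\underline{\operatorname{Ext}}^i(A/A_{\ge n},X)$.

* The depth of $X$ is $\inf\{i\mid H^i_{\mathfrak m}(X)\ne0\}$ [J1, Proposition 4.3].
* The graded $k$-dual of $H^i_{\mathfrak m}(X)$ is $\underline{\operatorname{Ext}}^{d-i}(X,K)$ for every integer $i$. This is local duality [V, Theorems 5.1 and 6.3].
* Some $\underline{\operatorname{Ext}}^j(X,K)$ is nonzero, because $\operatorname{R}\underline{\operatorname{Hom}}(-,K)$ is a duality between the bounded derived categories of finitely generated left and right modules [Y, Proposition 3.5].

Together they give
$$0\le\operatorname{depth}X=d-\max\{j\mid\underline{\operatorname{Ext}}^j(X,K)\ne0\}\le d.\tag{2}$$
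In particular, $\underline{\operatorname{Ext}}^j(-,K)$ vanishes on finitely generated modules for $j>d$.

Suppose $d\ge1$, and let $\Omega$ be a $d$-th syzygy of a finite dimensional module $T$. For $j\ge1$,
$$\underline{\operatorname{Ext}}^j(\Omega,K)\cong\underline{\operatorname{Ext}}^{j+d}(T,K)=0.$$
Being noetherian, $\Omega$ is a finite direct sum of indecomposable modules, and each of these is MCM by (2). Up to shift there are only finitely many indecomposable MCM modules, and shifting does not change width. So a single integer $w$ bounds all their widths. Thus (W) holds, and Theorem 2 applies.

Suppose $d=0$. For $n\geq1$, the finite dimensional module $A/A_{\ge n}$ is MCM by (2). It is indecomposable because its endomorphism ring is $k$. Finite type therefore bounds the dimensions of these modules, so $A$ is finite dimensional. Then $\operatorname{QGr}A=0$, which is the assertion for $d=0$. ∎

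**Remark.** A small example shows what goes wrong without (W). Take $A=k[x,y]/(x^2)$ with $x,y$ of degree $1$, so that $d=1$ and $\operatorname{Proj}A$ is a non-reduced point. For $M=A/(x)$ and $n\ge2$, the inclusion (1) is $(x)\subseteq(x,y^n)$. It never splits, since a retraction $r$ would give
$$xy^n=y^nr(x)=x\,r(y^n)\in x\cdot(x)=0,$$
which is false. Here the two generators of $(x,y^n)$ move arbitrarily far apart in degree while remaining linked by a relation. Condition (W) rules this out.
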